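\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cone}{\mathcal C}
\newcommand{\lik}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Histories of Preferential Attachment Graphs:\\
A Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is built vertex by vertex. Every newcomer sends $m$ edges to older
vertices, selected with probability proportional to a function $f$ of their
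degree. Only the final graph is observed. We ask whether its likelihood can be
approximated, and the order of arrival sampled from the posterior, in
polynomial time. Such algorithms were known for affine $f$, where the posterior
is essentially uniform.

For $m=2$ and $f(k)=k^\alpha$ we give a complete answer: both tasks take
polynomial time on every input if $0\le\alpha\le1$, and both are NP-hard if
$\alpha>1$. For trees the algorithm covers every nondecreasing concave $f$. For
$m\ge3$ the transition moves into the sublinear range, and we locate it within
a short interval.

These statements come from a sharp threshold for weighted linear extensions,
valid for every $m$. The proof replaces ranks by ages in continuous time and
compares the posterior with a log-concave law.
\end{abstract}

\section{Introduction}

Growing networks are often modelled by preferential attachment: a new vertex
links to an old vertex of degree $k$ with probability proportional to $f(k)$.
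The choice $f(k)=k$ is due to Barab\'asi and Albert \cite{BA}, and the family
$f(k)=k^\alpha$ to Krapivsky, Redner and Leyvraz \cite{KRL}. Data, however,
often consist of one snapshot with no record of the order of arrival.
Recovering the past from a snapshot is known as network archaeology \cite{NK}.
Its two basic computational tasks are to evaluate the likelihood, which is a
sum over all possible histories, and to draw a history from the posterior.

Both tasks are understood when all histories have the same weight. On trees,
Crane and Xu \cite{CX} solve them under this condition, which they call shape
exchangeability. It includes uniform and linear attachment. On graphs with
cycles, linear attachment leads to uniform linear extensions of a partial order
\cite{SMGS}. These are \#P-hard to count exactly \cite{BW}, but can be counted
approximately and sampled in polynomial time \cite{DFK}.

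For non-linear $f$ the normalising sums depend on the history. Young et al.\
\cite{Y} formulate the posterior problem for the kernel $k^\alpha$, in a model
that agrees with ours on trees, and approach it by sequential Monte Carlo.
Cantwell, St-Onge and Young \cite{CSY} reweight uniform histories of a tree,
and leave inference on graphs with cycles as an open problem. Gao and van der
Vaart \cite{GV} estimate $f$ with a pseudo-likelihood that avoids the sum. To
our knowledge, no polynomial guarantee and no hardness result was available for
any $\alpha\notin\{0,1\}$, even on trees.

We show that the problem has a computational threshold. With two edges per
vertex it is tractable for $0\le\alpha\le1$ and NP-hard for $\alpha>1$. With one
edge per vertex it is tractable for every nondecreasing concave $f$. With three
edges per vertex it is tractable for $\alpha\le0.535$ and NP-hard for
$\alpha\ge0.585$, apart from the isolated value $\alpha=1$. All this follows
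from one theorem on linear extensions: if the total weight is submodular and
each vertex raises it by an amount between $1$ and $H$, then the threshold is
at $(m-1)H=m$.

The method is to give the vertices real ages, as in the continuous time
embeddings of urns \cite{AK68} and of attachment trees \cite{RTV}. For $m=1$ the
posterior of the ages is then log-concave. For $m\ge2$ it need not be, and we
compare it with a family of laws that become log-concave after a change of
time. The main estimate says that one member of this family loses only a
polynomial factor, whatever the input. Above the threshold, a block of vertices
can slide in time at almost no cost, and we use such blocks to encode a packing
problem.

Section \ref{s:not} fixes the notation and Section \ref{s:model} describes the
model. The theorems are stated in Section \ref{s:res}. Section \ref{s:tools}
lists the known results that we use, and Section \ref{s:proofs} contains the
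proofs. The cases that remain open are listed in Section \ref{s:open}.

\section{Weighted orderings: terminology and notation}\label{s:not}

\subsection{Linear extensions and their weights}

Let $(V,\prec)$ be a partial order on $n$ elements, where $u\prec v$ means that
$u$ must arrive before $v$. Let $W$ be a function on the subsets of $V$ with
$W(\emptyset)=0$, positive on all other sets. For a linear extension
$\pi=(v_1,\dots,v_n)$ write
\[
S_k=\{v_1,\dots,v_k\},\qquad W_k=W(S_k),\qquad h_k=h_{v_k}=W_k-W_{k-1}.
\]
For a fixed integer $m\ge1$ put
\begin{equation}\label{PZ}
P(\pi)=\prod_{k=1}^nW_k^{-m},\qquad Z=\sum_\pi P(\pi).
\end{equation}
We call $W$ \emph{$H$-regular} if it is submodular, that is,
$W(S\cup S')+W(S\cap S')\le W(S)+W(S')$, and if
\[
1\le W(S\cup\{v\})-W(S)\le H\qquad\text{whenever }v\notin S.
\]

\subsection{Tractable and hard families}

Consider a family of instances, each assigning weights to some orderings of $n$
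elements. The family is \emph{tractable} if randomised algorithms, running in
time polynomial in $n$ and $1/\eps$ on every instance, can
\begin{enumerate}[(i)]
\item estimate the sum of the weights within a factor $1\pm\eps$, with
probability at least $3/4$;
\item draw an ordering with probability proportional to its weight, up to an
error $\eps$ in total variation.
\end{enumerate}
The family is \emph{hard} if, for every $\eta>0$, it is NP-hard to approximate
the sum within a factor $\exp(n^{1-\eta})$, and if a polynomial algorithm for
(ii) with $\eps=1/2$ would imply $\mathrm{NP}=\mathrm{RP}$.

Values of $W$ and $f$ are assumed to be computable in polynomial time, and
exponents $\alpha$ are rational. As usual for continuous samplers, we suppress
the rounding of real numbers.

\section{The Random Graph Model}\label{s:model}

\subsection{Discrete time}

Fix $m\ge1$ and a nondecreasing $f:\{m,m+1,\dots\}\to(0,\infty)$, scaled so that
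$f(m)=1$. Start from the complete graph on $\{1,\dots,m+1\}$. For $k\ge m+1$,
vertex $k+1$ sends $m$ edges, one after the other. Each goes to a vertex of
$\{1,\dots,k\}$ chosen with probability proportional to $f$ of its current
degree. Multiple edges are allowed. We stop at $n$ vertices and observe the
graph after a uniform random relabelling.

A \emph{history} of a graph $G$ is an ordering of its vertex set $V$ in which
the first $m+1$ vertices, the \emph{seed}, induce $K_{m+1}$, and every later
vertex has exactly $m$ edges to earlier ones. Let $\lik(G,\pi)$ be the
probability that the process produces $G$ labelled by the history $\pi$. The
likelihood of $G$ is $\sum_\pi\lik(G,\pi)/n!$, and the posterior is proportional
to $\lik(G,\pi)$. The \emph{history problem} for $(m,f)$ is the family of these
weights, over all graphs that have a history.

Fix a seed that occurs in some history, and orient the edges outside it from
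the later to the earlier endpoint. The orientation does not depend on the
history. Indeed, two such orientations have the same out-degrees, so if they
differed, the edges on which they differ would contain a directed cycle. The
orientation is found by repeatedly deleting a non-seed vertex of degree $m$.
The histories with this seed are the linear extensions of the order in which
the seed comes first and every vertex follows its out-neighbours.

Let $d_u(S)$ be the number of oriented edges from $S$ to $u$, and put
\begin{equation}\label{Wdef}
W(S)=|S|+\sum_{u\in V}\bigl(f(m+d_u(S))-1\bigr).
\end{equation}
For $k\ge m+1$, $W_k$ is the sum of $f$ over the degrees of the graph at time
$k$.

\begin{lemma}\label{l:red}
For each seed there is an explicit constant $C_0$ such that all histories with
that seed satisfy
\[
C_0P(\pi)\le\lik(G,\pi)\le W(V)^m\,C_0P(\pi).
\]
\end{lemma}

\begin{proof}
Specify also the order in which each vertex chooses its targets. The number of
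ways to do so does not depend on $\pi$. For each of them, the numerators of the
transition probabilities multiply to $\prod_u\prod_{j=m}^{\deg u-1}f(j)$. The
$m$ denominators used by $v_{k+1}$ lie in $[W_k,W_{k+1}]$. The ratios
$W_{k+1}/W_k$ telescope, and $W_k=k$ for $k\le m+1$.
\end{proof}

\subsection{Continuous time}

Return to the general setting of \eqref{PZ}. A vector of \emph{ages} is a point
of the cone
\[
\cone=\{a\in[0,\infty)^V:\ a_u\ge a_v\text{ whenever }u\prec v\}.
\]
Almost every $a\in\cone$ determines a linear extension $\pi$, by decreasing age.
We write $a_k=a_{v_k}$, so that $a_1>\dots>a_n>a_{n+1}:=0$. Put
\[
S(t)=\{v:a_v>t\},\qquad N(t)=|S(t)|,\qquad X(t)=W(S(t)),
\]
\begin{equation}\label{lov}
\wh W(a)=\int_0^\infty X(t)\dd t=\sum_kW_k\,(a_k-a_{k+1})=\sum_kh_ka_k .
\end{equation}
Given $\pi$, let the gaps $a_k-a_{k+1}$ be independent exponential variables of
rates $W_k$. On the part of $\cone$ that corresponds to $\pi$, the ages then have
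density
\[
p(a)=e^{-\wh W(a)}\prod_kW_k .
\]
Let $\mu$ be the probability measure on $\cone$ with density $P(\pi)p(a)/Z$.
Under $\mu$ the ordering has the law $P/Z$ that we wish to sample.

For $m=1$ we have $Pp=e^{-\wh W}$, and therefore
\begin{equation}\label{one}
\sum_\pi\prod_kW_k^{-1}=\int_\cone e^{-\wh W(a)}\dd a .
\end{equation}
Rudas, T\'oth and Valk\'o \cite{RTV} use this computation with exponential gaps
to write the limiting subtree distribution as a sum over birth orders. An
identity of the same kind underlies the Hepp bound of Feynman integrals
\cite{Pa}. For $m\ge2$ the factor $\prod_kW_k^{1-m}$ survives in $Pp$, and it
can jump when two ages cross.

\section{Results}\label{s:res}

\subsection{Statement of results}

\begin{theorem}\label{t:gen}
Fix an integer $m\ge1$ and a real $H\ge1$. Consider the weights \eqref{PZ}, over
all partial orders and all $H$-regular functions $W$.
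\begin{enumerate}[(a)]
\item If $(m-1)H<m$, this family is tractable.
\item If $(m-1)H>m$, it is hard, even when $W$ is additive and the order is a
disjoint union of chains.
\end{enumerate}
\end{theorem}

For the random graph model we obtain the following.

\begin{theorem}\label{t:pa}
\mbox{}
\begin{enumerate}[(a)]
\item The history problem is tractable if $f$ is nondecreasing and concave, and
\begin{equation}\label{cond}
m(m-1)\bigl(f(m+1)-f(m)\bigr)<f(m).
\end{equation}
\item It is hard if $m\ge2$ and $f(k)\propto k^\alpha$, where
$\alpha>\log_2\frac m{m-1}$ and $\alpha\ne1$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}

\noindent\textbf{1.} Condition \eqref{cond} always holds for trees. Part (a)
makes no assumption on the input, so it also applies when the model is
misspecified.

\noindent\textbf{2.} The algorithm treats each seed separately. It therefore
gives the posterior probability that a given vertex arrived first with small
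\emph{relative} error. Posterior means of arrival times and credible sets are
obtained by sampling.

\subsection{Power weight function}

Let $f(k)\propto k^\alpha$ with $\alpha\ge0$. For $m\ge2$, condition \eqref{cond}
reads
\[
\alpha<\alpha_m:=
\frac{\log\bigl(1+\frac1{m(m-1)}\bigr)}{\log\bigl(1+\frac1m\bigr)} .
\]
If $\alpha=1$, then $\lik(G,\pi)$ depends only on the seed, and the problem is
tractable for every $m$ by \cite{DFK}. Since $\alpha_2=1=\log_22$, the two parts
of Theorem \ref{t:pa} meet when $m=2$.

\begin{corollary*}
For $m=2$ and $f(k)\propto k^\alpha$, the history problem is tractable if
$0\le\alpha\le1$ and hard if $\alpha>1$.
\end{corollary*}

For $m=3$ the two bounds are $\alpha_3=0.5358\ldots$ and
$\log_2\frac32=0.5849\ldots$. For large $m$ they are asymptotic to $1/m$ and
$1/(m\log2)$. Thus for every $m\ge3$, linear attachment is a tractable point
with hard problems on both sides of it.

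\section{Convexity, Correlation and Packing}\label{s:tools}

We quote four results, in the form in which they will be applied.

\begin{thmA}[Lov\'asz \cite{Lo}]
If a set function $W$ with $W(\emptyset)=0$ is submodular, then the function
$\wh W$ of \eqref{lov} is convex on $[0,\infty)^V$.
\end{thmA}

\begin{thmB}[Applegate--Kannan \cite{AK91}, Lov\'asz--Vempala \cite{LV}]
Let a polytope in $\R^n$ be given by polynomially many inequalities. Suppose it
has diameter at most $\rho$ and contains a given ball of radius $1/\rho$. Let
$U$ be a convex $\rho$-Lipschitz function on it, which can be evaluated in
polynomial time. Then, in time polynomial in $n$, $\rho$ and $1/\eps$, one can
sample the density proportional to $e^{-U}$ within total variation $\eps$, and
estimate $\int e^{-U}$ within a factor $1\pm\eps$ with probability $1-\eps$.
\end{thmB}

\begin{thmC}[FKG inequality \cite{FKG}, in the form of \cite{KR}]
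Suppose a probability density $q$ on $[0,\infty)^n$ satisfies
$q(a\vee a')q(a\wedge a')\ge q(a)q(a')$ for all $a,a'$. Then any two bounded,
coordinatewise nondecreasing functions have nonnegative covariance.
\end{thmC}

\begin{thmD}[Garey--Johnson \cite{GJ}]
Let positive integers $r$, $B$ and $x_1,\dots,x_d$ with $\sum_jx_j=rB$ be given
in unary. It is NP-complete to decide whether the $x_j$ can be divided into $r$
classes, each of sum $B$.
\end{thmD}

We also use projected gradient descent \cite[Section 3.1]{Bu}. Let a convex
function on a box of diameter $\rho$ have gradients of norm at most $g$, which
are known up to errors of norm at most $\delta\le g$. After $T$ steps, its value
at the average iterate is within $2\rho g/\sqrt T+\rho\delta$ of the minimum.

\section{Proofs}\label{s:proofs}

\subsection{The algorithm}

In this subsection $W$ is $H$-regular and $\gamma:=m-(m-1)H>0$. A
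\emph{profile} is a measurable function $\ell:[0,\infty)\to[1,H]$. For a profile
put
\[
\Lambda(t)=\int_0^t\ell,\qquad
r(t)=\frac{e^{-\Lambda(t)}}{\int_0^\infty e^{-\Lambda}},\qquad
b(t)=m-(m-1)\ell(t)\in[\gamma,1],
\]
\[
R(a)=n!\prod_vr(a_v),\qquad q(a)=e^{-m\wh W(a)}R(a)^{1-m},\qquad
Z_\ell=\int_\cone q .
\]
Let $Q_\ell$ be the law with density $q/Z_\ell$ on $\cone$. Expectations refer
to $Q_\ell$. Directly from the definitions,
\begin{equation}\label{key}
P(\pi)\,p(a)=q(a)\Bigl(\frac{R(a)}{p(a)}\Bigr)^{m-1}.
\end{equation}
We shall use $Q_\ell$ as a proposal for $\mu$, with $\ell$ tuned by gradient
descent. Tuning a tilt in this way and then correcting by rejection is also the
strategy of Koehler, Lee and Risteski \cite{KLR} for Ising models with a
negative definite part. Here the work lies in showing that $Z_\ell/Z$ can be
made polynomial.

We begin with two formulas of integration by parts. For a fixed $\pi$, the
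density of $Q_\ell$ is $c_*\prod_ke_k(a_k)$, where $c_*$ does not depend on
$\pi$ and
\[
e_k(t)=e^{-mh_kt+(m-1)\Lambda(t)}\le e^{-\int_0^tb}\le e^{-\gamma t}.
\]
Define
\[
A_k(t)=\int_{a_1>\dots>a_k>t}\ \prod_{j\le k}e_j(a_j),\qquad
B_k(t)=\int_{t>a_{k+1}>\dots>a_n>0}\ \prod_{j>k}e_j(a_j),
\]
with $A_0=B_n=1$. Then $A_k'=-e_kA_{k-1}$ and $B_k'=e_{k+1}B_{k+1}$. The
probability that the order is $\pi$ and $N(t)=k$ equals $c_*A_k(t)B_k(t)$. For a
function $\Gamma(\pi,k)$ let
\[
J_t[\Gamma]=c_*\sum_\pi\sum_{k=1}^n\Gamma(\pi,k)\,A_{k-1}(t)e_k(t)B_k(t),
\qquad \nu(t)=J_t[1].
\]
Thus $J_t[\Gamma]\dd t=\E\sum_k\Gamma(\pi,k)\ind\{a_k\in\dd t\}$. In particular
$\nu$ is the mean density of the ages, and it is positive on $(0,\infty)$.

\begin{lemma}\label{l:parts}
Let $\varphi$ be locally Lipschitz on $[0,\infty)$, with
$|\varphi(s)|+|\varphi'(s)|=O(e^{\int_0^sb-\eta s})$ for some $\eta>0$. Put
\[
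\sigma_v=\varphi(a_v)\bigl(mh_v-(m-1)\ell(a_v)\bigr)-\varphi'(a_v),\qquad
D=\sum_v\sigma_v .
\]
For every $t>0$ and every $\Gamma$,
\begin{equation}\label{parts1}
\E\Bigl[\Gamma(\pi,N(t))\sum_{v\in S(t)}\sigma_v\Bigr]=\varphi(t)J_t[\Gamma].
\end{equation}
If moreover $\varphi(0)=0$, then
\begin{equation}\label{parts2}
\Cov(N(t),D)=\varphi(t)\nu(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\pi$, and note that $\sigma_{v_k}e_k(a_k)=-(\varphi e_k)'(a_k)$. Let
$\tilde A_k$ be the integral $A_k$ with the extra factor
$\sum_{j\le k}\sigma_{v_j}$. We claim that $\tilde A_k=-\varphi A_k'$. This is
clear for $k=0$, and by induction
\[
\tilde A_k(t)=\int_t^\infty\bigl(\tilde A_{k-1}e_k-A_{k-1}(\varphi e_k)'\bigr)
=-\int_t^\infty(\varphi e_kA_{k-1})'=\varphi(t)e_k(t)A_{k-1}(t).
\]
The growth condition gives integrability and removes the term at infinity.
Multiplying by $c_*\Gamma(\pi,k)B_k(t)$ and summing gives \eqref{parts1}.

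Let $\tilde B_k$ be $B_k$ with the extra factor $\sum_{j>k}\sigma_{v_j}$. If
$\varphi(0)=0$, downward induction from $k=n$ gives
$\tilde B_k(t)=-\int_0^t(\varphi e_{k+1}B_{k+1})'=-\varphi(t)B_k'(t)$. Hence
$\tilde A_kB_k+A_k\tilde B_k=-\varphi\,(A_kB_k)'$, that is,
\[
\E\bigl[\Gamma(\pi,N(t))\,D\bigr]
=-\varphi(t)\frac{\dd}{\dd t}\E\,\Gamma(\pi,N(t)).
\]
The choices $\Gamma=1$ and $\Gamma=k$ give \eqref{parts2}.
\end{proof}

\begin{lemma}\label{l:sample}
If $\ell$ is a step function with polynomially many steps, then $Q_\ell$ can be
sampled and $Z_\ell$ estimated, to accuracy $\eps$ as in Theorem B, in time
polynomial in $n$ and $1/\eps$.
\end{lemma}

\begin{proof}
Let $u(t)=\int_t^\infty e^{-\int_0^sb}\dd s$. Since $b>0$, the function $u$ is
convex and decreasing, and so is its inverse. In the variables $u_v=u(a_v)$, the
measure $q(a)\dd a$ is an explicit multiple of
\[
\exp\Bigl(-m\Bigl(\wh W(a)-\sum_va_v\Bigr)\Bigr)\dd u .
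\]
The inner bracket is the extension \eqref{lov} of $S\mapsto W(S)-|S|$. This set
function is submodular and nondecreasing. By Theorem A its extension is convex,
and it is nondecreasing in every $a_v$. It is therefore convex in the variables
$u_v$.

It remains to truncate. By \eqref{parts1} with $\varphi=\Gamma=1$ we have
$\nu(t)\ge\gamma\,\E N(t)$, so $\E N(t)\le ne^{-\gamma t}$. Restricting all ages
to $[0,T]$, with $T=1+\gamma^{-1}\log(n/\eps)$, removes mass at most $\eps$. The
domain becomes the polytope of points of $[u(T),u(0)]^V$ with $u_v\le u_w$ for
$v\prec w$. As $1-e^{-1}\le u(0)-u(T)\le1/\gamma$, it has polynomial diameter,
and any linear extension gives a ball in it of radius $\Omega(1/n)$. Finally,
$u^{-1}$ is $e^T$-Lipschitz on this range, and $e^T$ is polynomial in $n/\eps$.
Theorem B applies.
\end{proof}

The next lemma says that the fluctuations under $Q_\ell$ are at most of Poisson
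size, whatever the partial order.

\begin{lemma}\label{l:var}
For every profile and every $t>0$,
\[
\Var N(t)\le\nu(t)/\gamma,\qquad \Var X(t)\le H^2\nu(t)/\gamma .
\]
\end{lemma}

\begin{proof}
The cone $\cone$ is closed under $\vee$ and $\wedge$. Applying submodularity at
each time in \eqref{lov} gives
$\wh W(a\vee a')+\wh W(a\wedge a')\le\wh W(a)+\wh W(a')$. Since $R$ is a
product, Theorem C applies to $Q_\ell$. By regularity, each of $N(s)$,
$X(s)-N(s)$ and $HN(s)-X(s)$ is nondecreasing in $a$.

Choose $c$ with $(m-1)H<c<m$, and let $\gamma_c=c-(m-1)H$. Define $\varphi$ by
\[
\varphi(0)=0,\qquad
\varphi'(s)=\bigl(c-(m-1)\ell(s)\bigr)\varphi(s)+\kappa-\ind\{s>t\},
\]
where $\kappa>0$ is chosen so that $\varphi(t)=1/\gamma_c$. Then $\varphi$
increases on $[0,t]$. It keeps increasing afterwards, because
$\varphi'\ge\gamma_c\varphi+\kappa-1>0$ as long as $\varphi\ge1/\gamma_c$. It
satisfies the growth condition of Lemma \ref{l:parts} with $\eta=m-c$. For this
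function,
\[
\sigma_v=(mh_v-c)\varphi(a_v)-\kappa+\ind\{a_v>t\},
\]
and hence
\[
D=N(t)-\kappa n+\int_0^\infty\bigl(mX(s)-cN(s)\bigr)\varphi'(s)\dd s .
\]
The integrand is nondecreasing in $a$. Theorem C and \eqref{parts2} give
\[
\Var N(t)\le\Cov(N(t),D)=\nu(t)/\gamma_c .
\]
Let $c\uparrow m$ to get the first bound. The second follows from
$\Cov(HN(t)-X(t),HN(t)+X(t))\ge0$.
\end{proof}

\begin{lemma}\label{l:profile}
Let $C_1=mH^2/\gamma$. There is a profile $\ell$ with
$Z_\ell\le(e(n+1))^{(m-1)C_1}Z$.
\end{lemma}

\begin{proof}
Consider the map that sends $\ell$ to the profile $t\mapsto J_t[h_k]/\nu(t)$.
The profiles form a convex, compact and metrisable set in the weak-$*$ topology
of $L^\infty$. Weak-$*$ convergence of $\ell$ implies pointwise convergence of
$\Lambda$, and so, by dominated convergence, of $e_k$, $A_k$ and $B_k$. The map
is therefore continuous. By the Schauder--Tychonoff theorem it has a fixed point
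$\ell$, for which $J_t[h_k]=\ell(t)\nu(t)$.

For this profile $\E X(t)=\int_t^\infty\ell\nu$. On the other hand,
\eqref{parts1} with $\varphi=\Gamma=1$ gives
\[
\nu(t)=\int_t^\infty\bigl(mJ_s[h_k]-(m-1)\ell(s)\nu(s)\bigr)\dd s
=\int_t^\infty\ell\nu .
\]
Since $\int\nu=n$, we conclude that
\begin{equation}\label{fix}
\nu'=-\ell\nu,\qquad \nu(t)=nr(t)=\E X(t),\qquad \nu(0)\le Hn,\qquad
\E\wh W=n .
\end{equation}

Next fix $t$, and apply \eqref{parts1} with $\Gamma=W_k-\nu(t)$ and
$\varphi(s)=e^{-(m-1)(\Lambda(s)-\Lambda(t))}$. Now $\sigma_v=mh_v\varphi(a_v)$,
so
\[
\sum_{v\in S(t)}\sigma_v=mX(t)+m\int_t^\infty X(s)\varphi'(s)\dd s .
\]
Here $\varphi'\le0$, and $\Cov(X(t),X(s))\ge0$ by Theorem C. Using \eqref{fix}
and Lemma \ref{l:var}, we obtain
\begin{equation}\label{palm}
J_t[W_k]-\nu(t)^2\le m\Var X(t)\le C_1\nu(t).
\end{equation}

By the definitions of $p$ and $R$, and since $\nu=nr$,
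\[
\log\frac pR=\sum_k\log\frac{W_k}{\nu(a_k)}-\wh W+\log\frac{n^n}{n!}.
\]
The last two terms together have expectation at most $0$, because $\E\wh W=n$.
For the sum, use Jensen's inequality for the probability weights
$J_t[\,\cdot\,]/\nu(t)$, then \eqref{palm}, and then $|\nu'|\ge\nu$:
\begin{align*}
\E\log\frac pR
&\le\int_0^\infty J_t\Bigl[\log\frac{W_k}{\nu(t)}\Bigr]\dd t
\le\int_0^\infty\nu(t)\log\Bigl(1+\frac{C_1}{\nu(t)}\Bigr)\dd t\\
&\le\int_0^{Hn}\log\Bigl(1+\frac{C_1}x\Bigr)\dd x
\le C_1+C_1\log\Bigl(1+\frac{Hn}{C_1}\Bigr)\le C_1\log(e(n+1)).
\end{align*}
Finally, \eqref{key} and Jensen's inequality give
\[
Z/Z_\ell=\E(R/p)^{m-1}\ge\exp\bigl(-(m-1)\E\log(p/R)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}(a)]
\emph{Finding a profile.} We have
\[
\log Z_\ell=\log\int_\cone e^{-m\wh W(a)+(m-1)\sum_v\Lambda(a_v)}\dd a
+(m-1)\Bigl(n\log\int_0^\infty e^{-\Lambda}-\log n!\Bigr).
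\]
By H\"older's inequality this is convex in $\ell$. Restrict to profiles that are
constant on each interval $I_j=[(j-1)/n,j/n)$, $1\le j\le n^2$, and equal to $1$
on $[n,\infty)$.

Let $\ell^*$ be the profile of Lemma \ref{l:profile}, and let $\ell$ be the
restricted profile with the same averages on the $I_j$. Then
$|\Lambda-\Lambda^*|\le H/n$ on $[0,n]$, and $\Lambda\le\Lambda^*$ afterwards.
Since $\int e^{-\Lambda^*}\ge1/H$,
\[
\int e^{-\Lambda}\le e^{H/n}\int e^{-\Lambda^*}+e^{-n}
\le e^{2H/n}\int e^{-\Lambda^*}.
\]
So the restriction increases $\log Z_\ell$ by at most $3(m-1)H$.

The restricted profiles form a box of diameter at most $Hn$. Let
$\chi_j(t)\in[0,1/n]$ be the length of $I_j\cap[0,t]$. The $j$-th partial
derivative of $\log Z_\ell$ is
\[
(m-1)\Bigl(\E\sum_v\chi_j(a_v)-n\int\chi_jr\Bigr).
\]
It is bounded by $m$ in absolute value, and by Lemma \ref{l:sample} it can be
estimated to any inverse polynomial accuracy. Hence $O(n^4)$ steps of projected
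gradient descent come within $1$ of the minimum, with high probability. This
yields a step profile with $Z_\ell\le C_2(n)Z$, for a known polynomial $C_2$.

\emph{Rejection.} The integral of $R$ over the ages with a given order is $1$.
So $R/p$ has mean $1$ under $\mu$, and the event $\mathcal G=\{R/p\le1/\eps\}$
satisfies $\mu(\mathcal G)\ge1-\eps$. Draw $a$ from $Q_\ell$ and accept it with
probability $(\eps R/p)^{m-1}\ind_{\mathcal G}$. By \eqref{key}, an accepted
point has law $\mu(\,\cdot\mid\mathcal G)$. Its ordering is therefore within
total variation $\eps$ of $P/Z$. The probability of acceptance is
\[
\eps^{m-1}\mu(\mathcal G)\,Z/Z_\ell\ \ge\ \eps^{m-1}(1-\eps)/C_2(n).
\]
Polynomially many trials thus produce a sample, and estimate this probability
with relative error $\eps$. Together with an estimate of $Z_\ell$, this gives
$Z$ within a factor $1\pm O(\eps)$. Lemma \ref{l:sample} is called polynomially
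many times, so its errors can be made negligible in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pa}(a)]
There are at most $n^{m+1}$ seeds. Fix one. A concave function of a nonnegative
additive set function is submodular, so \eqref{Wdef} is submodular. Its
increments lie between $1$ and $H=1+m(f(m+1)-1)$, and \eqref{cond} is exactly
the inequality $(m-1)H<m$. Theorem \ref{t:gen}(a) therefore applies to $P$.

By Lemma \ref{l:red}, the computable ratio $\lik(G,\pi)/(C_0P(\pi))$ lies in
$[1,(Hn)^m]$. Averaging it over samples from $P/Z$ estimates the total weight of
the seed. Rejection with this ratio samples the posterior given the seed. To
finish, add the estimates, and choose a seed in proportion to its estimate.
\end{proof}

\subsection{The reduction}

Let $m\ge2$ and fix a rational $\lambda>m/(m-1)$, so that
$\xi:=(m-1)\lambda-m>0$. Take an instance $(r,B,x_1,\dots,x_d)$ of Theorem D, and
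assume that $s=rB$ is large. Let $K\ge16$ be a fixed integer. Below, $c$, $C$ and
the implied constants are positive and independent of the instance. Set
\[
\tau=s^{-6},\qquad F=s^K,\qquad M=F/\tau,\qquad
L=Ms^{\lceil18\lambda/\xi\rceil},\qquad
\delta=(M/L)^{\xi/\lambda}\le\tau^3 .
\]
We measure age by $z(t)=\delta e^{\xi t}$. Put
\[
z_i=1+\frac ir\quad(1\le i\le r),\qquad
\psi(z)=B\sum_{i=1}^r\Bigl(1-\frac z{z_i}\Bigr)_+ .
\]
The function $W$ is additive, and the order consists of $d+1$ disjoint chains.
\begin{itemize}
\item The \emph{reference chain} has $L$ elements. Its first $i$ elements have
total weight $\lambda i+Y_0(i)$, where $Y_0(0)=0$ and
$Y_0(i)=(\lambda-1)F\,\psi\bigl((M/i)^{\xi/\lambda}\bigr)$.
\item For $1\le j\le d$, \emph{chain $j$} begins with
$A_j=\lceil(\xi Fx_j+1)/\lambda\rceil$ \emph{heavy} elements of weight $\lambda$.
They are followed by $Fx_j$ \emph{light} elements of weight $1$.
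\end{itemize}
The function $\psi$ is nonincreasing, $s$-Lipschitz, and zero on $[2,\infty)$.
So the weights in the reference chain lie in $[\lambda,\lambda+O(s\tau)]$. Also
$n=L+O(sF)$.

Orderings will be favoured when $W_k$ stays close to $\lambda k$. This requires
the light elements to cancel the surplus $Y_0$, which is possible only if the
instance has a solution. To make this precise, put
\[
Y(S)=W(S)-\lambda|S|,\qquad g(S)=\lambda|S|+mY(S),\qquad
y_k=\frac{Y(S_k)}{\lambda k}.
\]
The additive function $g$ equals $\lambda$ on heavy elements and $-\xi$ on light
ones. It is at least $1$ on every nonempty initial segment of a chain. Let $Q$
be the law on $\cone$ with density proportional to $e^{-\sum_vg(\{v\})a_v}$.
Under $Q$ the chains are independent. Expectations now refer to $Q$.

With $\theta(y)=(1+my)/(1+y)^m$ we have
$W_k^{-m}=(\lambda k)^{1-m}\theta(y_k)/g(S_k)$. By the computation behind
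\eqref{one}, the $Q$-probability of $\pi$ is proportional to
$\prod_k1/g(S_k)$. Hence
\begin{equation}\label{Z0}
Z=Z_0\,\E\Theta,\qquad \Theta=\prod_k\theta(y_k),\qquad
Z_0=(\lambda^nn!)^{1-m}\prod_I\frac1{g(I)},
\end{equation}
where $I$ runs over the nonempty initial segments of the individual chains.
Note that $Z_0$ is explicit. The $y_k$ exceed $-1/m$ and are bounded above, and
\[
(\log\theta)'(y)=-\frac{m(m-1)y}{(1+my)(1+y)} .
\]
Therefore
\begin{equation}\label{theta}
\theta(y_k)\le e^{-cy_k^2},\qquad\text{and}\qquad
\theta(y_k)\ge e^{-Cy_k^2}\quad\text{if }|y_k|\le\tfrac1{2m}.
\end{equation}

Let $T_j$ be the age of the last heavy element of chain $j$, and let
$\zeta_j=z(T_j)$. Put $x_j$ in class $i$ if $|\zeta_j-z_i|<1/(2r)$. Let
$\mathcal S$ be the event that these classes solve the instance.

\begin{lemma}\label{l:gap}
For every instance, $\E[\Theta\,\ind_{\mathcal S^c}]\le\exp(-cs^{K-13})$. If the
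instance has a solution, then $\E\Theta\ge\exp(-Cs^{K-14})$.
\end{lemma}

\begin{proof}
\emph{The law of the chains.} Integrating out the other ages of chain $j$ shows
that $T_j$ has density proportional to
\begin{equation}\label{Tj}
e^{-\rho_jt}(1-e^{-\xi t})^{Fx_j},\qquad
\rho_j=\lambda A_j-\xi Fx_j\in[1,1+\lambda].
\end{equation}
Given $T_j$, the light ages are the order statistics of independent variables
with density proportional to $e^{\xi t}$ on $(0,T_j)$. Each of these variables
exceeds $t$ with probability $(\zeta_j-z(t))_+/(\zeta_j-\delta)$.

The age $a^0_i$ of the $i$-th reference element is a sum of independent
exponential variables with rates $\lambda k+mY_0(k)$, $i\le k\le L$. Let
$i_0=\lceil4^{-\lambda/\xi}M\rceil$. Since $0\le Y_0\le CsF$, for $i\ge i_0$ the
mean of $a^0_i$ is $\lambda^{-1}\log(L/i)+O(s\tau)$.

Let $\mathcal E$ be the event that both of the following hold:
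\begin{itemize}
\item $|a_i^0-\E a_i^0|\le\tau$ for all $i\ge i_0$;
\item for all $j$ and $t$, the number of light elements of chain $j$ in $S(t)$
is within $\tau F$ of its conditional mean given $T_j$.
\end{itemize}
Bernstein's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality give
\begin{equation}\label{conc}
Q(\mathcal E^c\mid T_1,\dots,T_d)\le2Le^{-c\tau^2M}+2d\,e^{-2\tau^2F/s}
\le\exp(-cs^{K-13}).
\end{equation}
On $\mathcal E$ we have
\begin{equation}\label{ref}
z(a_i^0)=(M/i)^{\xi/\lambda}\,(1+O(s\tau))\qquad(i\ge i_0).
\end{equation}

Suppose that $\mathcal E$ holds and that $S(t)$ contains $i$ reference elements.
If $i\ge i_0$, then \eqref{ref} gives
$Y_0(i)=(\lambda-1)F\,(\psi(z(t))+O(s^2\tau))$. If $i<i_0$, then $z(t)>3$, and
both $Y_0(i)$ and $\psi(z(t))$ vanish. Each light element contributes
$-(\lambda-1)$ to $Y$, and heavy elements contribute nothing. Define
\[
\Delta(z)=\psi(z)-\sum_jx_j\Bigl(1-\frac z{\zeta_j}\Bigr)_+ .
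\]
We conclude that on $\mathcal E$
\begin{equation}\label{Y}
Y(S(t))=(\lambda-1)F\bigl(\Delta(z(t))+O(s^2\tau)\bigr)
\end{equation}
whenever $z(t)\ge1$. If all $\zeta_j\ge1$, this holds for every $t\ge0$.

\emph{The upper bound.} Choose smooth functions $\chi_i$ with values in $[0,1]$,
supported in $|z-z_i|<1/(2r)$, such that $\chi_i(z_i)=1$ and
$\int|(z\chi_i)''|\le Cs$. Two integrations by parts give
\[
\int_1^3\Delta(z)\,(z\chi_i(z))''\dd z=B-\sum_jx_j\chi_i(\zeta_j).
\]
If $\sup_{[1,3]}|\Delta|<1/(Cs)$, then every class has sum greater than $B-1$,
hence at least $B$. The classes are disjoint and $\sum_jx_j=rB$, so
$\mathcal S$ holds.

The function $\Delta$ is $2s$-Lipschitz on $[1,3]$. So on $\mathcal S^c$ there is
an open subinterval of length $c/s^2$ on which $|\Delta|\ge c/s$. Suppose that
$\mathcal E$ also holds. By \eqref{ref}, at least $cM/s^2$ reference elements
have $z(a_i^0)$ in this interval. Their ranks $k$ in $\pi$ are at most $CM$. By
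\eqref{Y}, and since $s^2\tau=s^{-4}$, these ranks satisfy $|y_k|\ge c\tau/s$.
Hence
\[
\sum_ky_k^2\ge c\,\tau^2M/s^4=cs^{K-10}\qquad
\text{on }\mathcal E\cap\mathcal S^c .
\]
Since $\Theta\le1$ everywhere, \eqref{theta} and \eqref{conc} give the first
claim.

\emph{The lower bound.} Fix a solution. If it puts $x_j$ in class $i$, define
$t_j$ by $z(t_j)=z_i$. Then $t_j=O(\log s)$ and $e^{-\xi t_j}\le\delta$. The
integral of \eqref{Tj} is at most $1$. So the event that
$T_j\in[t_j,t_j+\tau]$ for all $j$ has probability at least
\[
\exp(-2\delta sF-Cs\log s)\ge\exp(-Cs^{K-14}).
\]
Given this event, $\mathcal E$ has probability at least $1/2$, by \eqref{conc}.
When both occur, $\Delta=O(s\tau)$ uniformly, and \eqref{Y} gives
$|Y(S_k)|\le Cs^2\tau F$ for all $k$. If $k<i_0$, then $S_k=S(t)$ for some $t$
with $z(t)>3>\max_j\zeta_j$. Such a set has no light elements, and $Y(S_k)=0$.
Thus all $|y_k|\le1/(2m)$, and
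\[
\sum_ky_k^2\le C(s^2\tau F)^2/M=Cs^{K-14}.
\]
The second claim follows from \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}(b)]
Choose $\lambda\in(m/(m-1),H)$. For large $s$ the function $W$ is $H$-regular. By
\eqref{Z0} and Lemma \ref{l:gap},
\[
\log(Z/Z_0)\ge-Cs^{K-14}\ \text{ if there is a solution},\qquad
\log(Z/Z_0)\le-cs^{K-13}\ \text{ otherwise}.
\]
We have $n=O(s^{K+6+\lceil18\lambda/\xi\rceil})$. Given $\eta$, choose $K$ so large
that $n^{1-\eta}=o(s^{K-13})$. An approximation of $Z$ within a factor
$\exp(n^{1-\eta})$ then decides the instance.

Next let $\pi$ have law $P/Z$, and draw independent exponential gaps of rates
$g(S_k)$. The resulting ages have law $\Theta\,Q/\E\Theta$. If there is a
solution, Lemma \ref{l:gap} shows that $\mathcal S$ has probability $1-o(1)$
under this law. A sampler with error $1/2$ therefore finds a solution with
probability at least $1/2-o(1)$, which implies $\mathrm{NP}=\mathrm{RP}$.

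Both arguments survive if every $P(\pi)$ is changed by a factor
\begin{equation}\label{robust}
\exp\bigl(o(s^{K-13})\bigr).
\end{equation}
In particular the weights may be rounded to multiples of $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pa}(b)]
We realise the chains by a graph, with $f(k)=(k/m)^\alpha$. Take a copy of
$K_{m+1}$ with a marked vertex $o$, and one further vertex for each element of
the chains. The first vertex of each chain sends its $m$ edges to $o$. No edge
will be sent to the other $m\ge2$ vertices of the clique.

In any history, a vertex of degree $m$ receives no oriented edge, so two
adjacent vertices of degree $m$ both belong to the seed. A seed vertex of degree
$m$ has all its neighbours in the seed. Hence our clique is the only possible
seed. Write $W^G$ for the function \eqref{Wdef} of the graph, and keep $W$ for
the additive function of the chains.

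\emph{The case $\log_2\frac m{m-1}<\alpha<1$.} Choose
$\lambda\in(\frac m{m-1},2^\alpha)$. Then $f(m+1)<\lambda<f(2m)$. Every non-light
vertex, except the first of its chain, sends $j\in\{1,m\}$ edges to its
predecessor and the rest to $o$. Apart from the effect on $o$, its arrival
raises $W^G$ by $f(m+j)$. The prescribed weights lie between these two values.
So $j$ can be chosen greedily to keep the partial sums along each chain within
$O(1)$ of the prescribed ones. Every light vertex sends one edge to the last
heavy vertex of its chain and $m-1$ edges to $o$. Apart from the effect on these
two targets, it raises $W^G$ by $1$.

The histories are the linear extensions of the chains, up to permuting the seed
and the light vertices of each chain. These permutations contribute an explicit
constant factor. After $k$ chain vertices have arrived, each of the $d+1$
exceptional targets has weight $O(k^\alpha)$. Hence
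$|W^G_{m+1+k}-W_k|\le Csk^\alpha$. Both quantities are at least $k$, so
\[
\sum_k\bigl|\log W^G_{m+1+k}-\log W_k\bigr|=O(sn^\alpha).
\]
For large $K$ this is $o(s^{K-13})$.

\emph{The case $\alpha>1$.} Take $\lambda=3$. A \emph{plain} vertex sends all its
edges to its predecessor, and raises $W^G$ by $f(2m)$. In a \emph{block} of $D$
consecutive vertices, each sends one edge to its predecessor and $m-1$ edges to
the vertex just before the block. A block raises $W^G$ by at least $f((m-1)D)$.
Since $\alpha>1$, we can fix $D$ so that this exceeds $(\lambda+1)f(2m)D$.

Make the light vertices plain. In the other parts of the chains, insert a block
whenever the partial sum falls below $f(2m)$ times the prescribed one and there
is room for it. Use plain vertices otherwise. The discrepancy along each chain
stays $O(1)$. Up to permuting the seed, the histories are exactly the linear
extensions of the chains, and $|W^G_{m+1+k}-f(2m)W_k|\le Cs$. Thus
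\[
\sum_k\bigl|\log W^G_{m+1+k}-\log(f(2m)W_k)\bigr|=O(s\log n).
\]

In both cases Lemma \ref{l:red} shows that $\lik(G,\pi)$ equals an explicit
constant times the weight \eqref{PZ} of the chains, up to a factor of the form
\eqref{robust}. The proof of Theorem \ref{t:gen}(b) now applies.
\end{proof}

\section{Remaining cases}\label{s:open}

For power weights with $\alpha\ge0$, two ranges are not decided here: trees with
$\alpha>1$, and the interval $\alpha_m\le\alpha\le\log_2\frac m{m-1}$ for $m\ge3$.
The interval arises because the algorithm uses the largest increase of $W$ at a
single step, namely $1+m(f(m+1)-1)$. The reduction needs an increase that can be
kept up for a long time, and for concave $f$ this is at most $f(2m)$. The
boundary case $(m-1)H=m$ of Theorem \ref{t:gen} is also left open.

For trees the proposal $Q_\ell$ equals $\mu$, and no tuning or rejection is
needed in Theorem \ref{t:gen}(a). For $m\ge2$ the exponent in our running time
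grows like $1/\gamma$ near the threshold, and we make no claim of practical
speed. Finally, the hardness statements concern the worst case, and the hard
graphs have multiple edges. They do not exclude an algorithm that succeeds on
most graphs generated by the model.

\end{document}
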